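# Exact minimum $d$-degree thresholds for hypergraph matchings of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Lu, Wang and Yuan recently determined the minimum $d$-degree that forces a perfect matching in a large $k$-uniform hypergraph. We determine the exact minimum $d$-degree that forces a matching of size $s$, for all $k\ge3$, all $1\le d\le k-1$, all large $n$ and all $s\le n/k$. If $n-ks\ge k-d$, the threshold is given by the space barrier. Otherwise the space barrier competes with a family of divisibility barriers over finite abelian groups. Han conjectured in 2016 that divisibility barriers with two parts suffice asymptotically. We prove an exact form of this conjecture in a wide range, and we give counterexamples for every value $n-ks\ge2$.

## 1. Introduction

For a $k$-uniform hypergraph ($k$-graph) $H$, let $\nu(H)$ be its matching number and $\delta_d(H)$ the minimum number of edges containing a $d$-set of vertices. Let $m_d^s(k,n)$ be the least $m$ such that every $n$-vertex $k$-graph with $\delta_d(H)\ge m$ has $\nu(H)\ge s$. Throughout, $k\ge3$, $1\le d\le k-1$, $1\le s\le n/k$, the vertex set is $V$, and
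$$r=k-d,\qquad t=n-ks,\qquad c=1-(1-1/k)^r .$$
Thus a matching of size $s$ leaves $t$ vertices uncovered.

Two constructions with $\nu<s$ are known.

* The *space barrier* consists of all $k$-sets meeting a fixed $(s-1)$-set. Its minimum $d$-degree is
$$\mathrm{sp}=\mathrm{sp}(n,s)=\binom{n-d}{r}-\binom{n-d-s+1}{r}.$$
For bounded $t$ this is $(c+O(1/n))\binom nr$.
* A *two-part barrier* (Han [10]) consists of all $k$-sets $e$ with $|e\cap V_1|\equiv g\pmod{t+2}$, where $V_1\subseteq V$ satisfies $|V_1|\equiv sg+t+1\pmod{t+2}$. Let $\mathrm{div}_2$ be the largest minimum $d$-degree of such a $k$-graph. For $t=0$ these are the usual parity barriers.

### Previous results

All results below are for large $n$. Han, Lu, Wang and Yuan [11] proved that
$$m_d^{s}(k,n)=1+\max\{\mathrm{sp},\mathrm{div}_2\}\qquad\text{when }t=0. \tag{1}$$
This completed work of Rödl, Ruciński and Szemerédi [19], Treglown and Zhao [20] and others. It rests on the proofs of Feige's conjecture [6, 18] and the stability theorem of Cao, Liu and Zhang [3].

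The problem for general $s$ goes back to Bollobás, Daykin and Erdős [2]. Kühn, Osthus and Townsend [15] conjectured that the space barrier is asymptotically optimal for $s\le(1-\varepsilon)n/k$. For $t>0$, the main known cases of the exact equality $m_d^s(k,n)=\mathrm{sp}+1$ are the following.

* $d=k-1$ (Han [9]).
* $s\le n/(2k^4)$ (Lu, Yu and Yuan [17]).
* $d\ge k/2$ and $t\ge k$, and also $d\ge 2k/3$ and $t\ge r$ (Chang, Ge, Han and Wang [4], extending [17]).
* $(k,d)=(3,1)$ (Kühn, Osthus and Treglown [16]) and $(k,d)=(5,1),(6,2)$ (Frankl, Lu, Ma and Wu [5]). The case $d=1$ is essentially contained in the recent work of Guo, Kan, Lu and Yuan [8] on Ore-type conditions.

For near perfect matchings, that is $s=\lfloor n/k\rfloor$, Han [10, Conjecture 1.10] conjectured that
$$m_d^{s}(k,n)=\max\{\mathrm{sp},\mathrm{div}_2\}+o(n^r). \tag{2}$$
His results, combined with [1, 6, 18], give (2) when $t\le1$, when $r\le 2$, and when $d\le0.59k$.

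### New results

We need a larger family of barriers. A *labelling* $(G,f,g)$ consists of a finite abelian group $G$, a map $f:V\to G$ and an element $g\in G$. Write $f(S)=\sum_{v\in S}f(v)$. If $k$ divides $|S|$, the *residue* of $S$ is
$$\operatorname{res}(S)=f(S)-\tfrac{|S|}{k}\,g .$$
Residues are additive over disjoint unions.

**Definition.** Take a labelling with $|G|\le k$, a set $X\subseteq V$ with $|X|\le k^{k^3+4}$, and a set $\mathcal E$ of pairs $(Y,h)$ with $\emptyset\ne Y\subseteq X$ and $h\in G$. Let $B$ consist of all $k$-sets $e$ such that
$$\operatorname{res}(e)=0\qquad\text{or}\qquad (e\cap X,\operatorname{res}(e))\in\mathcal E .$$
A *solution* is a $t$-set $T$ together with pairs $(Y_1,h_1),\dots,(Y_j,h_j)\in\mathcal E$, $j\ge0$, such that $T,Y_1,\dots,Y_j$ are pairwise disjoint and
$$\operatorname{res}(V\setminus T)=h_1+\dots+h_j.$$
If there is no solution, $B$ is a *divisibility barrier*. Let $\mathrm{div}$ be the largest minimum $d$-degree of a divisibility barrier.

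A matching of size $s$ in $B$ gives a solution: take its uncovered set and the pairs coming from its edges of nonzero residue. So divisibility barriers have $\nu<s$. For $t<r$, the two-part barriers are the barriers with $G=\mathbb Z_{t+2}$, $f(V)-sg=t+1$, labels in $\{0,1\}$ and $X=\emptyset$.

For fixed $k$, a barrier is described by one of finitely many patterns and the sizes of at most $k$ label classes. So $\mathrm{div}$, like $\mathrm{div}_2$ in (1), is the value of an optimisation over boundedly many part sizes.

**Theorem 1.** For every $k\ge3$ there is $n_0$ such that, for all $n\ge n_0$, $1\le d\le k-1$ and $1\le s\le n/k$,
$$m_d^s(k,n)=1+\max\{\mathrm{sp},\mathrm{div}\}.$$
Moreover, if $d\le k-2$, then an $n$-vertex $k$-graph with $\delta_d(H)>\mathrm{sp}$ has $\nu(H)<s$ if and only if it is a subgraph of a divisibility barrier.

We next evaluate the threshold. For $A\subseteq G$, let $jA$ be the $j$-fold sumset, with $0A=\{0\}$. For $0\le t<r$, define
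$$\gamma(r,t)=\max_{G,\mu}\ \min_{h\in G}\mu^{*r}(h).$$
Here $G$ is a finite abelian group, $\mu$ is a probability measure on $G$ whose support $A$ satisfies $tA\ne G$, and $\mu^{*r}$ is its $r$-fold convolution. Let $\gamma_2(r,t)$ be the same maximum restricted to $G=\mathbb Z_{t+2}$ and $A\subseteq\{0,1\}$. Since $\gamma\ge\gamma_2\ge2^{-r}$, only groups of order at most $2^r$ matter, and the maximum is attained.

**Theorem 2.** Let $n$ be sufficiently large in terms of $k$.

**(a)** If $t\ge r$, or if $c>1/(t+2)$, then
$$m_d^s(k,n)=\binom{n-d}{k-d}-\binom{n-d-s+1}{k-d}+1 .$$

**(b)** If $t<r$, and either $t\le1$ or $r\ge\frac12(t+2)^2\ln(t+2)$, then $m_d^s(k,n)=1+\max\{\mathrm{sp},\mathrm{div}_2\}$.

**(c)** If $t<r$, then $m_d^s(k,n)=\bigl(\max\{c,\gamma(r,t)\}+O(1/n)\bigr)\binom nr$.

Part (a) covers every $d$ and every $s\le\lfloor n/k\rfloor-1$, so it gives an exact form of the Kühn–Osthus–Townsend conjecture. The case $t=0$ of (b) is (1). The next theorem shows that the new barriers are necessary, and that the bound on $r$ in (b) is sharp up to logarithmic factors.

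**Theorem 3.** We have $\gamma(r,t)>\gamma_2(r,t)$ in each of these cases:

**(i)** $t\ge2$ and $r=t+1$;

**(ii)** $t$ is sufficiently large and $t<r\le t^2/(60\ln t)$.

For each such pair $(r,t)$, Han's conjecture (2) fails for all sufficiently large $k$. Moreover,
$$\gamma(3,2)=\frac{27-15\sqrt3}{8}=0.1274\ldots,\qquad \gamma_2(3,2)=\frac18 .$$

For example, let $k\ge23$ and $n\equiv2\pmod k$. Then the $(k-3)$-degree threshold for a near perfect matching has density $(27-15\sqrt3)/8$, whereas (2) predicts $1/8$.

We do not know whether the exceptional set $X$ is ever needed for the value of the threshold. The proof of Theorem 2(c) shows that it changes that value by at most $O(n^{r-1})$.

### Method and conventions

The absorbing lemma used in [11] needs degree density above $1/2$, while here the density can be as small as about $2/k$. We replace it by an absorbing statement in which every small set of residue zero can be absorbed, for a group of order at most $d$ (Section 3). We then pass to a quotient group in which a bounded set of vertices meets all edges of nonzero residue (Section 4). This gives exact containment in a barrier.

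The argument builds on the absorbing method [19], the robust edge-lattices of Keevash and Mycroft [14], and Han's lattice-based absorption [10]. Our solutions are modelled on the notion of solubility of Keevash, Knox and Mycroft [13]; see also [7, 12].

We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$ and $k$. Constants in $O(\cdot)$ depend only on $k$. A vertex set is *matchable* if it spans a perfect matching. The link $N(v)$ is the family of $(k-1)$-sets that form an edge with $v$. We use the standard fact that any sequence of $|G|$ elements of a finite abelian group $G$ has a nonempty subsequence with sum zero.

## 2. The extremal case and almost perfect matchings

In Sections 2–4 we assume $d\le k-2$, so $r\ge2$. We use three results from the literature.

**Theorem A** (Cao, Liu and Zhang [3, Theorem 2.5], special case). Let $k\ge r+1$, and let $Z_1,\dots,Z_r$ be i.i.d. random variables in $[0,1]$ with mean at most $1/k$. Then $\mathbb P(Z_1+\dots+Z_r\ge1)\le c$. Equality holds only if $\mathbb P(Z_1=1)=1/k$ and $\mathbb P(Z_1=0)=1-1/k$.

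**Lemma B** (Cao, Liu and Zhang [3, Lemma 3.2]). Fix $0\le x<1/k$ and $\eta>0$, and let $n$ be large. If an $n$-vertex $k$-graph $H$ has $\nu(H)\le xn$, then there is $w:V\to[0,1]$ with $\sum_v w(v)\le(x+\eta)n$ such that $\sum_{v\in e}w(v)\ge1$ for all but at most $\eta n^k$ edges $e$.

**Lemma C** (Lu, Yu and Yuan [17, Lemma 2.3]). There is $\varepsilon_1=\varepsilon_1(k)>0$ such that the following holds for $d\le k-2$, large $n$, and $n/(2k^4)<s-1\le n/k-1$. Suppose that $\delta_d(H)>\mathrm{sp}$ and that, for some $(s-1)$-set $W$, all but at most $\varepsilon_1n^k$ of the $k$-sets $e$ with $1\le|e\cap W|\le r$ are edges of $H$. Then $\nu(H)\ge s$.

Call $H$ *$\varepsilon$-extremal* if some set $W$ with $|W|\le(1/k+\varepsilon)n$ satisfies $e(H-W)\le\varepsilon n^k$. The next lemma uses the counting argument of [11].

**Lemma 4.** There is $\varepsilon>0$ such that, for large $n$ and $t<2k$, every $\varepsilon$-extremal $H$ with $\delta_d(H)>\mathrm{sp}$ has $\nu(H)\ge s$.

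*Proof.* By adding vertices to $W$, or removing at most $\varepsilon n+3$ vertices, we may assume that $|W|=s-1$ and $e(H-W)\le3\varepsilon n^k$.

A $d$-set $D$ outside $W$ lies in exactly $\mathrm{sp}$ of the $k$-sets meeting $W$. Since $\deg_H(D)>\mathrm{sp}$, fewer than $\deg_{H-W}(D)$ of these are non-edges. Every $k$-set with $1\le|e\cap W|\le r$ contains such a $D$. Summing over $D$, at most $3\binom kd\varepsilon n^k$ of these $k$-sets are non-edges. Lemma C applies if $\varepsilon$ is small. ∎

The next proof follows the fractional-cover approach of [1, 3, 8].

**Lemma 5.** For every $\varepsilon>0$ there is $\xi>0$ such that the following holds for every $\rho>0$ and all large $n$. If $\delta_d(H)\ge(c-\xi)\binom nr$ and $H$ is not $\varepsilon$-extremal, then $\nu(H)>(1/k-\rho)n$.

*Proof.* There is $\xi>0$ such that, for i.i.d. variables $Z_i$ in $[0,1]$ with mean at most $1/k$,
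$$\mathbb P(Z_1+\dots+Z_r\ge1)\ge c-3\xi\quad\Longrightarrow\quad\mathbb P(Z_1\ge1/k)\le1/k+\varepsilon. \tag{3}$$
Otherwise, take a weakly convergent sequence of counterexamples with $\xi\to0$. Both events are closed. So the limit law has mean at most $1/k$ and satisfies $\mathbb P(\sum Z_i\ge1)\ge c$ and $\mathbb P(Z_1\ge1/k)\ge1/k+\varepsilon$. This contradicts Theorem A.

Suppose that $\nu(H)\le(1/k-\rho)n$. Choose $\eta\ll\rho,\xi,\varepsilon$ and take $w$ from Lemma B. Call the at most $\eta n^k$ edges of weight less than $1$ *light*.

Let $L$ consist of $\lceil\rho n/2\rceil$ vertices of smallest weight, and let $a$ be the largest weight in $L$. Raise all weights in $L$ to $a$. The mean weight $y$ then satisfies $a\le y<1/k$. Put
$$z(v)=\min\Bigl\{1,\frac{w(v)-a}{1-ka}\Bigr\}.$$
Then $z$ takes values in $[0,1]$, vanishes on $L$, and has mean at most $(y-a)/(1-ka)\le1/k$. Every edge that is not light has $z$-weight at least $1$.

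By averaging, some $d$-set in $L$ lies in at most $\binom kd\eta n^k/\binom{|L|}d\le\xi\binom nr$ light edges. So at least $(c-2\xi)\binom nr$ of the $r$-sets have $z$-weight at least $1$. The hypothesis of (3) therefore holds for the $z$-weight of a uniformly random vertex. Hence $W=\{v:z(v)\ge1/k\}$ has size at most $(1/k+\varepsilon)n$. Every edge avoiding $W$ is light, so $H$ is $\varepsilon$-extremal, a contradiction. ∎

## 3. Absorbing sets of residue zero

A *connector* for distinct vertices $u,v$ is a $(2k-1)$-set $C$ avoiding $u$ and $v$ such that $C\cup\{u\}$ and $C\cup\{v\}$ are both matchable. The following variant of the partition lemma in [10] has a short proof by dependent random choice.

**Lemma 6.** For all $\delta,\xi>0$ there is $\beta>0$ such that the following holds for large $n$. If $\delta_1(H)\ge\delta\binom n{k-1}$, then there is a partition $V=V_0\cup V_1\cup\dots\cup V_q$ with $|V_0|\le\xi n$ such that, for each $i\ge1$, we have $|V_i|\ge\beta n$ and any two vertices of $V_i$ have at least $\beta n^{2k-1}$ connectors.

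*Proof.* It suffices to find one such part inside any set $U$ with $|U|\ge\xi n$, and then iterate.

Call an ordered pair $(u,v)$ *poor* if $|N(u)\cap N(v)|<\frac{\delta^2}{16}\binom n{k-1}$. For a uniformly random $(k-1)$-set $S$, let $U_S=\{u\in U:S\in N(u)\}$, and let $b_S$ count the poor pairs in $U_S^2$. Then $\mathbb E|U_S|^2\ge\delta^2|U|^2$ and $\mathbb E\,b_S\le\delta^2|U|^2/16$. So some $S$ satisfies $|U_S|^2-8b_S\ge\delta^2|U|^2/2$. For this $S$ we have $|U_S|\ge\delta|U|/2$ and $b_S\le|U_S|^2/8$.

Let $U'$ be the set of vertices of $U_S$ with at most $|U_S|/4$ poor partners in $U_S$. Then $|U'|\ge|U_S|/2$. For distinct $u,v\in U'$, there are at least $|U_S|/2-2$ other vertices $z$ such that neither $(u,z)$ nor $(v,z)$ is poor.

For such a $z$, take disjoint sets $S_1\in N(u)\cap N(z)$ and $S_2\in N(v)\cap N(z)$ avoiding $u$ and $v$. Then $S_1\cup S_2\cup\{z\}$ is a connector for $u,v$. This gives at least $\beta n^{2k-1}$ connectors if $\beta\ll\delta,\xi$. ∎

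**Proposition 7.** For every sufficiently small $\xi>0$ there is $\rho>0$ such that the following holds for large $n$. Every $H$ with $\delta_d(H)\ge(c-\xi)\binom nr$ has a labelling $(G,f,g)$ with $|G|\le d$ and these properties.

1. The set $A$ of labels used at least $\rho n$ times satisfies $dA=rA=G$.
2. For every $Z\subseteq V$ with $|Z|\le\sqrt n$, there is a matchable set $R\subseteq V\setminus Z$ with $|R|\le\xi n$ such that $R\cup U$ is matchable whenever $U\subseteq V\setminus R$, $|U|\le\rho n$, $k$ divides $|U|$, and $\operatorname{res}(U)=0$.

The set $U$ is allowed to meet $Z$.

*Proof.* Averaging gives $\delta_1(H)\ge\frac c2\binom n{k-1}$. Apply Lemma 6 with $\delta=c/2$, put $V'=V\setminus V_0$, and choose $\kappa\ll\beta,\xi$. Note that $q\le1/\beta$.

The *type* of a set $S\subseteq V'$ is $\mathbf i(S)=(|S\cap V_1|,\dots,|S\cap V_q|)$. A type is *robust* if at least $\kappa n^k$ edges inside $V'$ have that type, and we then call those edges robust too. At most $q^k\kappa n^k$ edges inside $V'$ are not robust. In particular, a robust type $\mathbf p$ exists.

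**Step 1: the group.** Let $\Lambda\subseteq\mathbb Z^q$ be the lattice of vectors with coordinate sum zero. Let $\Lambda'\subseteq\Lambda$ be generated by the differences of robust types, and put $G=\Lambda/\Lambda'$.

With $\mathbf u_i$ the unit vectors, define a homomorphism $\phi:\mathbb Z^q\to G$ by $\phi(\mathbf u_i)=\mathbf u_i-\mathbf u_1+\Lambda'$. On $\Lambda$ it is the quotient map. Put $f(v)=\phi(\mathbf u_i)$ for $v\in V_i$, $i\ge1$, and put $g=\phi(\mathbf p)$. Every robust edge $e$ has $f(e)=g$. The set $A_0=\{\phi(\mathbf u_i):1\le i\le q\}$ contains $0$ and generates $G$.

Fix $h\in dA_0$. At least $(\beta n/2)^d/d!$ of the $d$-sets $D\subseteq V'$ have $f(D)=h$. By averaging, one of them lies in at most $\xi\binom nr$ non-robust edges inside $V'$. It also lies in at most $r\xi\binom nr$ edges meeting $V_0$. Hence
$$\bigl|\{S\in\tbinom{V'}r:f(S)=g-h\}\bigr|\ge\bigl(c-(r+2)\xi\bigr)\tbinom nr. \tag{4}$$

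Since $r\ge2$ and $rd\ge r+d-1=k-1$,
$$(1-1/k)^{-r}=\Bigl(1+\frac1{k-1}\Bigr)^r>1+\frac r{k-1}\ge1+\frac1d .$$
Thus $c>1/(d+1)$, and we may assume that $c-(r+2)\xi>1/(d+1)$. The families in (4) are disjoint for different $h$, so $|dA_0|\le d$.

Two consecutive sets in the chain $\{0\}\subseteq A_0\subseteq\dots\subseteq dA_0$ are therefore equal, say $jA_0=(j+1)A_0$. The finite set $jA_0$ is then invariant under translation by every element of $A_0$, so it equals $G$. Hence $dA_0=G$ and $|G|\le d$. Now (4) gives $rA_0=G$. Property 1 follows for any $\rho\le\beta$.

**Step 2: labels on $V_0$.** For $v\in V_0$, at least $\frac c4\binom n{k-1}$ members of $N(v)$ lie in $V'$. Choose a type $\mathbf y_v$ shared by at least $\kappa n^{k-1}$ of them, and put $f(v)=g-\phi(\mathbf y_v)$.

**Step 3: absorbers.** Let $\mathcal S$ be the family of sets $S\subseteq V$ with $|S|\in\{k,2k,\dots,dk\}$ and $\operatorname{res}(S)=0$. An *absorber* for $S$ is a set $F$ disjoint from $S\cup Z$ such that $F$ and $F\cup S$ are matchable. We claim that there are $\ell$ and $\sigma>0$, depending only on $k,\beta,\kappa$, such that every $S\in\mathcal S$ has at least $\sigma n^\ell$ absorbers of size $\ell$.

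Put $S_0=S\cap V_0$, $S'=S\cap V'$ and $j=|S|/k-|S_0|$. The vector
$$\mathbf x=\mathbf i(S')-\sum_{v\in S_0}\mathbf y_v$$
has coordinate sum $jk$, and $\phi(\mathbf x)=f(S)-|S_0|g=jg$. So $\mathbf x-j\mathbf p\in\Lambda'$, and $\mathbf x$ is an integer combination of robust types. Hence there are lists $\mathcal P,\mathcal Q$ of robust types with
$$\mathbf i(S')+\sum_{\mathbf z\in\mathcal Q}\mathbf z=\sum_{\mathbf z\in\mathcal P}\mathbf z+\sum_{v\in S_0}\mathbf y_v. \tag{5}$$
Given $k$ and $\beta$, there are finitely many possibilities for $q$, for $\mathbf x$ and for the set of robust types. So the lists can be chosen with lengths bounded in terms of $k$ and $\beta$.

Make the following choices, all disjoint from each other and from $S\cup Z$.

* Choose matchings $P$ and $Q$ whose edges have the types listed in $\mathcal P$ and $\mathcal Q$.
* For each $v\in S_0$, choose $S_v\in N(v)$ of type $\mathbf y_v$.
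* By (5), there is a bijection $\pi$ from $S'\cup V(Q)$ to $V(P)\cup\bigcup_vS_v$ that preserves the parts $V_i$. Choose a connector $C_u$ for each pair $u,\pi(u)$.
* Choose further edges, as padding, until exactly $\ell$ vertices have been chosen. Here $\ell$ is a large multiple of $k$ depending only on $k$ and $\beta$.

Let $F$ be the set of chosen vertices. It is partitioned into the edges of $Q$, the matchable sets $C_u\cup\{\pi(u)\}$, and the padding. In particular, its size before padding is a multiple of $k$. The set $F\cup S$ is partitioned into the edges of $P$, the edges $S_v\cup\{v\}$, the matchable sets $C_u\cup\{u\}$, and the padding. So $F$ is an absorber.

Each choice of an $m$-set above can be made in at least $(\kappa/2)n^m$ ways, and each $F$ arises a bounded number of times. This proves the claim.

**Step 4: the set $R$.** Choose $\tau\ll\sigma,\beta,\xi,1/\ell$, and put $\rho=\sigma\tau/4$. Select each $\ell$-subset of $V\setminus Z$ independently with probability $\tau n^{1-\ell}$. By Markov's inequality, Chernoff's bound and a union bound over $\mathcal S$, the following hold simultaneously with positive probability:

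* at most $3\tau n$ sets are selected;
* at most $3\tau^2n$ pairs of selected sets intersect;
* every $S\in\mathcal S$ has at least $\sigma\tau n/2$ selected absorbers.

Discard the selected sets that are not matchable or that meet another selected set. Let $R$ be the union of the rest. Then $R$ is matchable, $|R|\le\xi n$, and every $S\in\mathcal S$ keeps at least $\rho n$ absorbers.

Given $U$ as in property 2, split it into $k$-sets. Their residues sum to zero and $|G|\le d$, so they can be grouped into members of $\mathcal S$. Give each of these at most $\rho n$ members its own absorber. This shows that $R\cup U$ is matchable. ∎

## 4. The structure theorem

**Proposition 8.** Let $d\le k-2$, let $t<2k$, and let $n$ be large. Suppose that $\delta_d(H)>\mathrm{sp}$ and $\nu(H)<s$. Then $H$ is a subgraph of a divisibility barrier with $|G|\le d$, in which the set $A$ of labels used at least $2k$ times outside $X$ satisfies
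$$dA=rA=G,\qquad f(V)-sg\notin tA. \tag{6}$$
In particular, $t<r$.

*Proof.* Take $\varepsilon$ from Lemma 4, so $H$ is not $\varepsilon$-extremal. Choose $\xi\ll\varepsilon$. Proposition 7 gives $\rho$ and a labelling $(G_0,f_0,g_0)$. Write $\operatorname{res}_0$ for its residue function.

**The exceptional set.** Put $p=k^3$. For $h\in G_0$, let $H_h$ be the family of edges with $\operatorname{res}_0(e)=h$. A *transversal* of $H_h$ is a set meeting all its members. Let $X$ be the union, over all $h$, of all inclusion-minimal transversals of $H_h$ of size at most $p$.

Each $H_h$ has at most $k^p$ such transversals. Indeed, each one is built by repeatedly taking the first edge not yet met and choosing one of its $k$ vertices. So $|X|\le dpk^p\le k^{k^3+4}$.

The set $X$ has the following property.

> $(*)$ If $e\in H_h$, and $J$ is a set of at most $p$ vertices disjoint from $e\cap X$, then some edge of $H_h$ avoids $J$.

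Otherwise $J$ contains a minimal transversal of $H_h$. That transversal lies in $X$ and meets $e$, so $J$ meets $e\cap X$.

**The barrier.** Let $I\subseteq G_0$ be the set of residues of the edges that avoid $X$, and let $K$ be the subgroup generated by $I$. Put $G=G_0/K$, and let $f,g$ be the images of $f_0,g_0$. Set
$$\mathcal E=\{(e\cap X,\operatorname{res}(e)):e\in E(H),\ e\cap X\ne\emptyset\}.$$
Then $H$ is a subgraph of the $k$-graph $B$ defined by these data. We show that there is no solution.

**From a solution to a small matching.** Suppose there is a solution $T,(Y_1,h_1),\dots,(Y_j,h_j)$, and take one with $j$ minimal. No nonempty subsequence of the $h_i$ has sum zero, so $j<|G|\le d$. Each pair comes from an edge $e_i$ with $e_i\cap X=Y_i$, and
$$\operatorname{res}_0(V\setminus T)-\sum_{i=1}^j\operatorname{res}_0(e_i)\in K .$$

For $i=1,\dots,j$ in turn, use $(*)$ to find an edge $e_i'$ with $\operatorname{res}_0(e_i')=\operatorname{res}_0(e_i)$ that avoids
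$$T\cup e_1'\cup\dots\cup e_{i-1}'\cup Y_{i+1}\cup\dots\cup Y_j .$$
This set is disjoint from $Y_i$ by construction. We obtain a matching $M_0$ avoiding $T$ with
$$\operatorname{res}_0\bigl(V\setminus(T\cup V(M_0))\bigr)\in K. \tag{7}$$

Next apply $(*)$ repeatedly with edges $e$ that avoid $X$. This gives a matching $M_1$ avoiding $T\cup V(M_0)$ with exactly $d$ edges of each residue in $I$. All these applications of $(*)$ are valid, because $t+k(d-1)+kd^2\le p$. Since $|G_0|\le d$, every element of $K$ equals $\operatorname{res}_0(V(M_1'))$ for some $M_1'\subseteq M_1$.

**Completing the matching.** Put $Z=X\cup T\cup V(M_0)\cup V(M_1)$, and take $R$ from Proposition 7. Let $H'=H-(Z\cup R)$ have $n'$ vertices. Since $|Z\cup R|\le2\xi n$, we have $\delta_d(H')\ge(c-2k\xi)\binom{n'}r$. Also $H'$ is not $(\varepsilon/2)$-extremal, since adding $Z\cup R$ to a witnessing set would make $H$ $\varepsilon$-extremal. By Lemma 5, $H'$ has a matching $M_2$ that misses at most $\rho n/2$ of its vertices.

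Let
$$U=V\setminus\bigl(T\cup V(M_0)\cup R\cup V(M_2)\bigr).$$
Then $V(M_1)\subseteq U$, $|U|\le\rho n$, and $k$ divides $|U|$. Both $R$ and $V(M_2)$ are disjoint unions of edges avoiding $X$, so their residues lie in $K$. By (7), $\operatorname{res}_0(U)\in K$.

Choose $M_1'\subseteq M_1$ with $\operatorname{res}_0(V(M_1'))=\operatorname{res}_0(U)$. By Proposition 7, the set $R\cup(U\setminus V(M_1'))$ is matchable. Together with $M_0$, $M_1'$ and $M_2$, this gives a perfect matching of $H-T$. It has size $s$, a contradiction. So $B$ is a divisibility barrier.

Finally, $dA=rA=G$ follows from property 1 of Proposition 7. If $f(V)-sg\in tA$, then some $t$-set $T$ has $\operatorname{res}(V\setminus T)=0$, which is a solution with $j=0$. This proves (6). Since $rA=G\ne tA$, we have $t<r$. ∎

## 5. Proofs of Theorems 1 and 2

If $d=k-1$, both theorems follow from known results. For $t\ge1$ we have $m_{k-1}^s(k,n)=s=\mathrm{sp}+1$ by [9]. For $t=0$ the threshold is $\mathrm{div}_2+1=n/2+O(1)$ by [19], and $\gamma(1,0)=1/2$. So assume $d\le k-2$.

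### Proof of Theorem 1, and of Theorem 2(a) for $t\ge r$

The constructions give $m_d^s(k,n)\ge1+\max\{\mathrm{sp},\mathrm{div}\}$. For $t<2k$, Proposition 8 gives all the remaining assertions.

Now let $t\ge2k$ and $\delta_d(H)>\mathrm{sp}(n,s)$. It remains to show that $\nu(H)\ge s$. We use a standard reduction, also used in [8].

Choose an integer $a\ge 0$ with $r\le t-(k-1)a<2k$. Form $H^+$ by adding $a$ new vertices and all $k$-sets that meet them. A $d$-set containing a new vertex has full degree in $H^+$. Every other $d$-set gains $\binom{n+a-d}r-\binom{n-d}r$ edges. Hence $\delta_d(H^+)>\mathrm{sp}(n+a,s+a)$.

Since $r\le(n+a)-k(s+a)<2k$, Proposition 8 gives $\nu(H^+)\ge s+a$. At most $a$ edges of a matching meet the new vertices, so $\nu(H)\ge s$. ∎

### Proof of the rest of Theorem 2

Let $t<r$. We begin with three observations.

*Group size.* If $rA=G\ne tA$, then
$$1=|0A|<|A|<\dots<|(t+1)A|\le|G|. \tag{8}$$
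Indeed, translate $A$ so that it contains $0$. If $jA=(j+1)A$ for some $j\le t$, then all later sumsets equal $jA$, and so $tA=rA$. In particular, (8) gives $|G|\ge t+2$, and hence $\gamma(r,t)\le1/(t+2)$.

*Lower bounds.* Let $(G,\mu)$ attain $\gamma(r,t)$, and let $A$ be the support of $\mu$, so that $rA=G$. Label $V$ by elements of $A$, using each $a\in A$ on $\mu(a)n+O(1)$ vertices. By relabelling $r$ vertices within $A$ we can arrange that $f(V)\notin tA$.

The $k$-graph $\{e:f(e)=0\}$ then has no matching of size $s$, and its minimum $d$-degree is at least $(\gamma(r,t)-O(1/n))\binom nr$. The same construction with $\gamma_2$ in place of $\gamma$ is a two-part barrier. Hence
$$m_d^s(k,n)\ge\bigl(\gamma(r,t)-O(1/n)\bigr)\tbinom nr,\qquad \mathrm{div}_2\ge\bigl(\gamma_2(r,t)-O(1/n)\bigr)\tbinom nr. \tag{9}$$

*Upper bound.* Suppose that $\delta_d(H)>\mathrm{sp}$ and $\nu(H)<s$. Take the barrier $B\supseteq H$ and the set $A$ from Proposition 8. All but $O(1)$ vertices have labels in $A$. Let $\mu$ be the distribution of their labels, so $\mu$ has support $A$.

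Since $dA=G$, for each $h\in G$ there is a $d$-set $D$ outside $X$ with $f(D)=g-h$. Its degree in $B$ is $(\mu^{*r}(h)+O(1/n))\binom nr$. Therefore
$$\delta_d(H)\le\Bigl(\min_h\mu^{*r}(h)+O(1/n)\Bigr)\tbinom nr\le\bigl(\gamma(r,t)+O(1/n)\bigr)\tbinom nr. \tag{10}$$

**Parts (a) and (c).** Part (c) follows from the space barrier, (9) and (10). If $c>1/(t+2)$, then $c>\gamma(r,t)$, so (10) contradicts $\delta_d(H)>\mathrm{sp}$. This completes (a).

**Part (b).** We first check that $\gamma_2(r,t)\ge1/(t+3)$. Put $m=t+2$. Fourier inversion for the uniform measure on $\{0,1\}\subseteq\mathbb Z_m$ gives
$$\gamma_2(r,t)\ge\frac1m\Bigl(1-\sum_{j=1}^{m-1}|\cos(\pi j/m)|^r\Bigr).$$
So it suffices that the sum is at most $1/(m+1)$.

* If $t=0$, the sum is $0$ and $\gamma_2=1/2$.
* If $t=1$ and $r\ge3$, the sum is $2^{1-r}\le1/4$. For $r=2$, use $\gamma_2\ge2^{-r}=1/4$ instead.
* If $r\ge\frac12m^2\ln m$, each term is at most $\exp(-\pi^2r/(2m^2))\le m^{-2}$, and $(m-1)/m^2<1/(m+1)$.

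Now suppose that $\delta_d(H)>\max\{\mathrm{sp},\mathrm{div}_2\}$ and $\nu(H)<s$. With $B,A,\mu$ as above, (9) and (10) give
$$\min_h\mu^{*r}(h)\ge\gamma_2(r,t)-O(1/n). \tag{11}$$

We claim that $|G|=t+2$. For $t=0$ this is immediate from (8) and (11). For $t\ge1$ we have $A\ne G$, so $\mu$ is not uniform. It therefore has a nonzero nontrivial Fourier coefficient, and so $\mu^{*r}$ is not uniform either.

The measures without full support on groups of order at most $k$ form a compact set. Hence $\min_h\mu^{*r}(h)\le1/|G|-\eta$ for some $\eta=\eta(k)>0$. By (11), this forces $|G|<t+3$, and the claim follows from (8).

Now (8) gives $|A|=2$. Replacing $(f,g)$ by $(f-a,\,g-ka)$ with $a\in A$ changes no residue and preserves (6). So we may assume that $0\in A$. The other element of $A$ generates $G$, so we may take $G=\mathbb Z_{t+2}$ and $A=\{0,1\}$. By (6), $f(V)-sg=t+1$.

If a vertex had a label $b\in\{2,\dots,t+1\}$, we could add $t-1$ vertices with labels in $A$ to get a $t$-set $T$ with $f(T)=t+1$. This would be a solution with $j=0$. So all labels lie in $\{0,1\}$.

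If $(Y,h)\in\mathcal E$ with $h\ne0$, then $t+1-h\in tA$. A $t$-set $T$ outside $X$ with $f(T)=t+1-h$, together with $(Y,h)$, would be a solution. So every edge of $B$ has residue zero.

Thus $B$ is a two-part barrier, which contradicts $\delta_d(H)>\mathrm{div}_2$. ∎

## 6. Proof of Theorem 3

**Case (i).** Let $r=t+1\ge3$. The values $0,\dots,r$ are distinct modulo $t+2$, so $\gamma_2(r,t)\le\max_x\min\{x^r,(1-x)^r\}$. Hence $\gamma_2(r,t)=2^{-r}$.

Take $G=\mathbb Z_2\times\mathbb Z_r$ with
$$\mu(0,0)=\mu(1,0)=w/2,\qquad\mu(0,1)=y,\qquad w+y=1,\quad y\le w .$$
The element $(1,r-1)$ is not a sum of $t=r-1$ elements of the support. For $0\le j\le r-1$ we have $\mu^{*r}(i,j)\ge\frac12\binom rjy^jw^{r-j}$. Hence
$$\gamma(r,t)\ge\tfrac12\min\{w^r,\ ry^{r-1}w\}.$$

For $r\ge4$, take $w=(1+1/r)/2$. The bound then exceeds $2^{-r}$, because $(1+1/r)^r>2$ and $(r+1)(1-1/r)^{r-1}>2$. The latter quantity is $135/64$ for $r=4$ and exceeds $6/e$ for $r\ge5$.

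For $r=3$, take $w=w_0:=(3-\sqrt3)/2$, so that $w^2=3y^2$. This gives
$$\gamma(3,2)\ge w_0^3/2=(27-15\sqrt3)/8>1/8 .$$

**Case (ii).** By (i) we may assume that $r\ge t+2$. For any $x\in[0,1]$, some residue class modulo $t+2$ has all its members at distance at least $(t+1)/2$ from $rx$. Hoeffding's inequality gives
$$\gamma_2(r,t)\le2\exp\Bigl(-\frac{(t+1)^2}{2r}\Bigr). \tag{12}$$

Put $b=\lceil(t+3)/2\rceil$, and let $\mu$ be uniform on $\{(0,0),(1,0),(0,1)\}\subseteq\mathbb Z_b^2$. Since $2(b-1)>t$, the element $(b-1,b-1)$ is not a sum of $t$ elements of the support.

Given $h\in\mathbb Z_b^2$, choose integers $n_0,n_1,n_2$ with sum $r$ and $(n_1,n_2)\equiv h$ that minimise $\sum n_i^2$. Then $|n_i-n_j|\le b$ for all $i,j$, since otherwise we could move $b$ from the larger to the smaller. Hence $3n_i\ge r-2b\ge-2$, so each $n_i\ge0$. Also
$$\sum_i(n_i-r/3)^2=\tfrac13\sum_{i<j}(n_i-n_j)^2\le\tfrac23b^2 .$$

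Write $n_i=(1+y_i)r/3$. Then $\sum y_i=0$ and $\sum y_i^2\le6b^2/r^2$. The standard entropy lower bound for a multinomial probability gives
$$\mu^{*r}(h)\ge(r+1)^{-2}\exp\Bigl(-\frac r3\sum_i\psi(y_i)\Bigr),\qquad\psi(y)=(1+y)\ln(1+y)-y .$$

We have $\psi(y)\le y^2$ for $y\ge-1$, and $\psi(y)\le y^2/2$ for $y\ge0$. Among three numbers with sum zero, the positive ones contribute at least a third of the sum of squares. So $\sum\psi(y_i)\le\frac56\sum y_i^2\le5b^2/r^2$. Since $2b\le t+4$,
$$\gamma(r,t)\ge(r+1)^{-2}\exp\Bigl(-\frac{5(t+4)^2}{12r}\Bigr). \tag{13}$$

For large $t$ and $r\le t^2/(60\ln t)$, the bounds (12) and (13) give
$$\ln\frac{\gamma(r,t)}{\gamma_2(r,t)}\ge\frac{t^2}{13r}-\ln\bigl(2(r+1)^2\bigr)\ge\frac{60}{13}\ln t-4\ln t>0 .$$

**Failure of (2).** Fix $(r,t)$ as in (i) or (ii). Take $k$ so large that $d\ge t+1$ and $c<\gamma(r,t)$. Consider any two-part barrier.

* If both parts have at least $d$ vertices, then $|D\cap V_1|$ takes every value modulo $t+2$ as $D$ ranges over $d$-sets. So the minimum $d$-degree is at most $(\gamma_2(r,t)+O(1/n))\binom nr$.
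* If one part is nonempty and has fewer than $d$ vertices, take two $d$-sets meeting it in $0$ and $1$ vertices. One of them has degree $O(n^{r-1})$.
* If one part is empty, the barrier is complete or has no edges. It is not complete, since $\nu<s$.

So the right side of (2) has limiting density at most $\max\{c,\gamma_2(r,t)\}$. By Theorem 2(c), the left side has the strictly larger density $\gamma(r,t)$.

**The value of $\gamma(3,2)$.** It remains to prove the upper bound. Let $\mu$ have support $A$ with $2A\ne G$, and suppose that $v=\min_h\mu^{*3}(h)>1/8$. Then $3A=G$, and $4\le|G|\le7$ by (8). Also $|A|\le|G|/2$, since $A$ and $h-A$ are disjoint for $h\notin2A$.

If $|A|=2$, the four possible triple sums are distinct, so $v\le1/8$. Hence $|A|=3$ and $G$ is $\mathbb Z_6$ or $\mathbb Z_7$. Up to translations and automorphisms, $A$ is $\{0,1,2\}$ or $\{0,1,3\}$. Let $x,y,z$ be the masses of its elements, in the order listed.

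*If $A=\{0,1,2\}$,* assume by symmetry that $x\ge z$. The elements $0$ and $5$ give $v\le x^3+z^3$ and $v\le3yz^2$. The first bound forces $x>0.39$. The second then gives $v\le\frac49(1-x)^3<1/8$, a contradiction.

*If $A=\{0,1,3\}\subseteq\mathbb Z_7$,* the elements $1,5,6$ have probabilities $3x^2y$, $3y^2z$ and $3z^2x$. Their geometric mean gives $v\le3xyz\le1/9$, a contradiction.

*If $A=\{0,1,3\}\subseteq\mathbb Z_6$,* the elements $0,2,5$ have probabilities $x^3+3xz^2$, $3xy^2$ and $3zy^2$. With $w=x+z$ and $\theta=|x-z|/w$, this gives
$$2v\le w^3(1+\theta^3),\qquad 2v\le3wy^2(1-\theta).$$
Take the geometric mean of these bounds with weights $\lambda$ and $1-\lambda$, where $\lambda=(3w_0-1)/2\in(0,1/2)$. Since $(1+\theta^3)^\lambda(1-\theta)^{1-\lambda}\le1$, we get
$$2v\le3^{1-\lambda}w^{1+2\lambda}(1-w)^{2-2\lambda}.$$
The right side is largest at $w=(1+2\lambda)/3=w_0$, where it equals $w_0^3$. So $v\le w_0^3/2=(27-15\sqrt3)/8$. ∎

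## References

1. N. Alon, P. Frankl, H. Huang, V. Rödl, A. Ruciński, B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erdős and Samuels, *J. Combin. Theory Ser. A* 119 (2012).
2. B. Bollobás, D. E. Daykin, P. Erdős, Sets of independent edges of a hypergraph, *Quart. J. Math.* 27 (1976), 25–32.
3. M. Cao, H. Liu, H. Zhang, A near-optimal linear range for the Erdős matching conjecture, arXiv:2608.19118.
4. Y. Chang, H. Ge, J. Han, G. Wang, Matching of given sizes in hypergraphs, arXiv:2106.16068.
5. P. Frankl, H. Lu, J. Ma, Y. Wu, Towards the Erdős matching conjecture for 4-uniform hypergraphs: stability and applications, arXiv:2602.19230.
6. Fu, Han, Wang, Yan, Zhang, Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
7. L. Gan, J. Han, On the Keevash–Knox–Mycroft conjecture, arXiv preprint (2022).
8. M. Guo, T. Kan, H. Lu, F. Yuan, Ore-degree conditions for hypergraph matchings, arXiv:2610.41787.
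9. J. Han, Near perfect matchings in $k$-uniform hypergraphs, *Combin. Probab. Comput.* 24 (2015), 723–732.
10. J. Han, Near perfect matchings in $k$-uniform hypergraphs II, *SIAM J. Discrete Math.* 30 (2016), 1453–1469; arXiv:1507.02362.
11. J. Han, H. Lu, B. Wang, F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.
12. J. Han, A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, arXiv:1609.06147.
13. P. Keevash, F. Knox, R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, *Adv. Math.* 269 (2015).
14. P. Keevash, R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015).
15. D. Kühn, D. Osthus, T. Townsend, Fractional and integer matchings in uniform hypergraphs, *European J. Combin.* 38 (2014).
16. D. Kühn, D. Osthus, A. Treglown, Matchings in 3-uniform hypergraphs, *J. Combin. Theory Ser. B* 103 (2013).
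17. H. Lu, X. Yu, X. Yuan, Nearly perfect matchings in uniform hypergraphs, *SIAM J. Discrete Math.* 35 (2021); arXiv:1911.07431.
18. Nie, Wei, On Feige's conjecture, arXiv:2607.24528.
19. V. Rödl, A. Ruciński, E. Szemerédi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, *J. Combin. Theory Ser. A* 116 (2009).
20. A. Treglown, Y. Zhao, A note on perfect matchings in uniform hypergraphs, *Electron. J. Combin.* 23 (2016).
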